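\documentclass[oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Rational models of open manifolds]{Rational real algebraic models of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Nash's rationality conjecture for two classes of open manifolds in every dimension. The first consists of the $n$-manifolds built from finitely many handles of index at most $k<2n/3$ whose tangent bundle is trivial over the $(2k-n)$-skeleton. The second consists of the total spaces of vector bundles over closed manifolds. Every connected open manifold in either class is diffeomorphic to the real locus of a smooth affine variety which is rational over $\R$. This applies, for instance, to the manifold underlying any smooth connected complex affine variety. The models are affine modifications of affine space, followed by blow-ups at points.
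\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By the theorems of Nash \cite{Nash} and Tognoli \cite{Tog}, every closed manifold is the real locus of a smooth real algebraic variety. Nash conjectured that for a connected manifold the variety can be taken to be rational. In this article we study the same question for open manifolds.

\begin{definition}
A \emph{rational model} of a smooth $n$-manifold $W$ is a smooth affine variety $U$ over $\R$, birational to $\mathbb{P}^n$ over $\R$, such that $U(\R)$ is diffeomorphic to $W$.
\end{definition}

For closed manifolds the conjecture is false in this form. Comessatti \cite{Com} had already excluded the orientable surfaces of genus at least two, and Koll\'ar \cite{Kol98} excluded most orientable $3$-manifolds. In higher dimensions there is the following theorem of Viterbo and Eliashberg (see \cite{Kha}).

\begin{theorem}
The real locus of a smooth projective uniruled variety of dimension at least three carries no metric of negative sectional curvature.
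\end{theorem}

The positive results weaken the requirements on the variety. Akbulut--King \cite{AK91} and Benedetti--Marin \cite{BM} studied $3$-manifolds by means of topological blow-ups and singular rational varieties, and Koll\'ar \cite{Kol02} realized all closed connected $3$-manifolds on smooth nonprojective threefolds. In arbitrary dimension Mikhalkin \cite{Mik} proved a purely topological version: any two closed connected manifolds of the same dimension are related by differentiable blow-ups and blow-downs.

If one keeps the variety smooth and quasi-projective but drops compactness, the question becomes whether the interior of every compact connected manifold with nonempty boundary has a rational model. Rational models of $\R^2$ were studied by Dubouloz--Mangolte \cite{DM}, but we know of no published general existence theorem in high dimensions. We prove the following.

\begin{mainthm}
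Let $P$ be a compact connected smooth manifold of dimension $n\geq 2$ with nonempty boundary. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $P$ has a handle decomposition with handles of index at most $k$, where $3k<2n$, and $TP$ is trivial over the $(2k-n)$-skeleton of $P$.
\item[(b)] $P$ is the disc bundle of a vector bundle of positive rank over a closed manifold.
\end{enumerate}
Then $\Int P$ has a rational model. Moreover $P$ embeds in the real locus of a smooth projective variety of dimension $n$ which is rational over $\R$.
\end{mainthm}

Nothing is assumed about the fundamental group. The condition on $TP$ is empty when $k\leq n/2$. Thus we obtain the following classes of examples.

\begin{corollary}\label{coropen}
The following connected open $n$-manifolds have rational models:
\begin{enumerate}
\item those built from finitely many handles of index at most $n/2$, in particular all smooth complex affine varieties;
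\item the parallelizable ones built from finitely many handles of index less than $2n/3$;
\item those carrying a complete metric of nonnegative sectional curvature.
\end{enumerate}
\end{corollary}

There are also consequences for closed manifolds.

\begin{corollary}\label{corclosed}
Let $M$ be a closed $\lfloor n/3\rfloor$-connected manifold of dimension $n\geq 5$. Then the complement of a point in $M$ has a rational model, and $M$ is a connected summand of the real locus of a smooth projective variety rational over $\R$. Also, $M$ is homeomorphic to the real locus of a variety rational over $\R$ which has at most one singular real point.
\end{corollary}

\begin{corollary}\label{corbook}
For $P$ as in the Main Theorem, the closed manifold $\partial(P\times D^2)$ is the real locus of a smooth projective real variety which is rational over $\CC$.
\end{corollary}

We do not settle the question for all open manifolds. The two numerical conditions in (a) are used only in Lemma \ref{lemmap}, and we do not know whether they can be removed.

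The basic algebraic operation is already visible for two lines in the plane.

\begin{example}\label{exlines}
Let $F=z_2^2-z_1^2$, and put $w=z_2/z_1$ and $s=F/z_1^4$. Then
\[X=\Spec\R[z_1,w,s]=\{z_1^2s=w^2-1\}\subset\A^3\]
is a smooth surface, and $X\to\A^2$ is an isomorphism over $\{z_1\neq0\}$. The crossing lines $\{F=0\}$ are replaced by the disjoint lines $\{s=0\}$. Thus $X(\R)$ contains two disjoint strips which cross in the plane, and the plane is unchanged away from $\{z_1=0\}$.
\end{example}

Our main idea for (a) is to flatten $P$ along a generic vector field. Outside a set $\Sigma$ of dimension at most $2k-n$, the flow pushes a spine of $P$ arbitrarily close to a hypersurface $D$. When $3k<2n$, there is a map to $\R^n$ under which no other part of the spine runs into the image of $\Sigma$. We then separate the sheets of the image of $D$ as in Example \ref{exlines}, leaving $\R^n$ unchanged near the image of $\Sigma$. The flattening is modelled on the compression theorem of Rourke--Sanderson \cite{RS}; compare also the suspension of thickenings in \cite{Wall66}. The separation uses N\'eron's dilatations \cite[\S3.2]{BLR}, also known as affine modifications \cite{KZ}. Finally we cut $\Int P$ out of the resulting variety, using the spines made of spheres that were introduced by Akbulut--King \cite{AK81}.

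Section \ref{prelim} collects the results that we quote. Section \ref{constr} contains the flattening, the map to affine space and the dilatation. The Main Theorem and its corollaries are proved in Section \ref{proofs}.

\subsection*{Notations}
Manifolds are of class $C^\infty$. A variety is an integral separated scheme of finite type over $\R$, and rational means rational over $\R$ unless stated otherwise. We write $A=\R[z_1,\dots,z_n]$ for the coordinate ring of $\A^n$, and $R_f$ for the localization of a ring or module $R$ at $f$. A \emph{copy} of $P$ is a compact submanifold diffeomorphic to $P$. A set of negative dimension is empty.

\section{Preliminaries on spines and algebraic models}\label{prelim}

\subsection{Spines}
Suppose that a compact manifold $P$ with nonempty boundary has a handle decomposition with handles of index at most $k$. Then $P$ is a smooth regular neighbourhood of a subcomplex $K\subset\Int P$ of a smooth triangulation, with $\dim K\leq k$. We call $K$ a \emph{spine} of $P$. By the existence and uniqueness of smooth regular neighbourhoods \cite{Hir62}, every neighbourhood of $K$ contains a copy of $P$.

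After some balls have been removed, there is a spine of a very special kind.

\begin{theorem}[Akbulut--King \cite{AK81}, see also \cite{AK83}]\label{thmAK}
Let $Q$ be a compact connected manifold with nonempty boundary. There are finitely many spheres $S_i$ of codimension one in general position, each bounding a ball in $\Int Q$, and finitely many disjoint closed balls $B_j\subset\Int Q$, such that $Q\setminus\bigcup\Int B_j$ is a regular neighbourhood of $\bigcup S_i$.
\end{theorem}

We also need the following two classical results.

\begin{theorem}[Hirsch \cite{Hir61}]\label{thmimm}
A parallelizable $n$-manifold without closed components immerses in $\R^n$.
\end{theorem}

\begin{theorem}[Wall \cite{Wall71}]\label{thmwall}
Let $P$ be a compact $n$-manifold such that $(P,\partial P)$ is $m$-connected, where $m\leq n-4$. Then $P$ has a handle decomposition with handles of index at most $n-m-1$.
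\end{theorem}

\subsection{Algebraic models}
We refer to \cite{BCR} for real algebraic geometry. The Nash--Tognoli theorem will be used in the following form.

\begin{theorem}[Tognoli \cite{Tog}, Benedetti--Tognoli \cite{BT}]\label{thmBT}
Let $M$ be a closed connected manifold and $E$ a real vector bundle over $M$. There are a smooth affine variety $Y$, a finitely generated projective $\R[Y]$-module $\mathcal E$, and a diffeomorphism $Y(\R)\cong M$ under which the bundle defined by $\mathcal E$ is isomorphic to $E$.
\end{theorem}

We recall three standard facts. First, a quasi-projective variety has an affine open subset containing all of its real points. Second, by the Weierstrass theorem, a smooth function on a smooth real locus can be approximated by regular functions in the $C^\infty$ topology on compact sets. Third, the number of connected components of the real locus is a birational invariant of smooth projective varieties. In particular a smooth projective rational variety has connected real locus.

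\section{Flattening of spines and construction of the modifications}\label{constr}

In Sections \ref{secflat} and \ref{secmap} we assume that $P$ satisfies (a). We fix a spine $K$ of dimension at most $k$ and let $M\supset P$ be the double of $P$. By Theorem \ref{thmBT} we may write $M=Y(\R)$ for a smooth affine variety $Y\subset\A^m$.

\subsection{Flattening along a vector field}\label{secflat}
Let $V$ be a smooth vector field on $M$. A \emph{flow box} is a product chart $(x',t)$, with $x'$ in a ball and $t$ in an interval, in which $V=\partial/\partial t$.

\begin{definition}
A point $x\in K$ is \emph{good} if it lies in a flow box on whose intersection with $K$ the projection $x'$ is injective. We write $\Sigma$ for the set of points of $K$ which are not good.
\end{definition}

The set $\Sigma$ is compact, since being good is an open condition.

\begin{lemma}\label{lemsigma}
The field $V$ can be chosen so that $\Sigma$ lies in a finite union of smooth images of manifolds of dimension at most $2k-n$.
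\end{lemma}

\begin{proof}
We first show that for each $x\in\Sigma$ there are closed simplices $\sigma,\sigma'$ of $K$ containing $x$, possibly equal, such that
\begin{equation}\label{eqtangent}
V(x)\in T_x\sigma+T_x\sigma'.
\end{equation}
This is clear if $V(x)=0$. Otherwise we work in a flow box around $x$. There are points $a_i\neq b_i$ of $K$ converging to $x$ such that $a_i-b_i$ is parallel to $V(x)$. After passing to a subsequence we have $a_i\in\sigma$ and $b_i\in\sigma'$ for fixed $\sigma,\sigma'$.

Let $\psi$ be the triangulation map, and write $a_i=\psi(\alpha_i)$, $b_i=\psi(\beta_i)$. Let $L$ be the piecewise linear differential of $\psi$ at $\psi^{-1}(x)$. By the definition of a smooth triangulation \cite[\S8]{Mun}, $L$ is injective on the star of that point, hence bi-Lipschitz. The points $\alpha_i$ and $\beta_i$ are joined, inside the two simplices, by a path of length $O(|\alpha_i-\beta_i|)$. Integrating $d\psi-dL$ along this path gives
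\[a_i-b_i=L(\alpha_i)-L(\beta_i)+o(|\alpha_i-\beta_i|).\]
The vector $L(\alpha_i)-L(\beta_i)$ lies in $T_x\sigma+T_x\sigma'$, and its length is at least a fixed positive multiple of $|\alpha_i-\beta_i|$. This proves \eqref{eqtangent}.

Now fix $\sigma,\sigma'$ with $\tau=\sigma\cap\sigma'\neq\emptyset$, and consider the vector bundle
\[\mathcal T=(T\sigma|_\tau\oplus T\sigma'|_\tau)/T\tau\]
over $\tau$, with $T\tau$ embedded antidiagonally. Its total space has dimension $\dim\sigma+\dim\sigma'\leq 2k$, and addition defines a smooth map $j\colon\mathcal T\to TM$. The graph $V(M)$ has codimension $n$ in $TM$. For generic $V$ it is transverse to the restriction of each $j$ over each open face of $\tau$. Then $j^{-1}(V(M))$ is a finite union of manifolds of dimension at most $2k-n$. By \eqref{eqtangent} their projections to $M$ cover $\Sigma$.
\end{proof}

We fix such a field $V$. The next lemma says that away from $\Sigma$ the spine can be pushed towards a hypersurface, and that the hypersurface may be perturbed.

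\begin{lemma}\label{lemflat}
Let $N\supset K$ and $\Omega\supset\Sigma$ be open subsets of $M$. There are a compact set $C\subset N$ and a smooth function $g_0$ on $M$ with the following property. If $g$ is a smooth function on $M$ such that $g-g_0$ and $d(g-g_0)$ are small enough on $C$, then
\begin{enumerate}
\item $dg\neq0$ at every point of $C$;
\item every neighbourhood of $\overline\Omega\cup(C\cap g^{-1}(0))$ contains a copy of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose open sets $\Sigma\subset\Omega_1\Subset\Omega_2\Subset\Omega$ and put $K'=K\setminus\Omega_1$. Cover $K'$ by finitely many flow boxes $W_\alpha$, each relatively compact in a flow box on whose intersection with $K$ the projection $x'$ is injective. Fix smooth functions $\rho_\alpha\geq0$ with compact support in $W_\alpha$ and with $\sum\rho_\alpha=1$ near $K'$.

For $\delta>0$ and $x\in K'$, let $I_x$ be the piece of the trajectory of $V$ through $x$ corresponding to the times $[-\delta,\delta]$. Put $C=\bigcup_{x\in K'}I_x$. We take $\delta$ so small that
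\begin{itemize}
\item $C\subset N$ and $\sum\rho_\alpha=1$ on $C$;
\item if $I_x$ meets the support of $\rho_\alpha$, then $I_x\subset W_\alpha$;
\item if $I_x$ meets $\overline{\Omega}_2$, then $I_x\subset\Omega$;
\item $2\delta\sum|V\rho_\alpha|<1/2$ everywhere.
\end{itemize}

The compact set $K\cap\overline W_\alpha$ is the graph $t=h(x')$ of a continuous function on a compact set. Approximate $h$ by a smooth function $h_\alpha$ and put $g_\alpha=t-h_\alpha(x')$. We can arrange that $|g_\alpha|<\delta/4$ on $K\cap W_\alpha$, and we have $Vg_\alpha=1$. Hence $|g_\alpha|<2\delta$ on the part of $C$ in the support of $\rho_\alpha$.

Put $g_0=\sum\rho_\alpha g_\alpha$. On $C$ we have $Vg_0=1+\sum(V\rho_\alpha)g_\alpha$. So the function $g=g_0$ satisfies
\begin{equation}\label{eqg}
Vg>\tfrac12\ \text{ on } C,\qquad |g|<\tfrac\delta4\ \text{ on } K'.
\end{equation}
These inequalities persist for $g$ close to $g_0$, and they imply (1). They also show that $g$ has exactly one zero on each $I_x$.

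Let $0\leq\chi\leq1$ be a smooth function equal to $0$ on $\Omega_1$ and to $1$ outside $\Omega_2$. Let $\Phi_T$ be the flow of the field $-\chi gV$. It fixes $K\cap\Omega_1$, and for $T\geq0$ it moves each $x\in K'$ inside $I_x$ towards the zero of $g$. If $I_x$ meets $\overline\Omega_2$, then $\Phi_T(x)\in\Omega$. Otherwise $\chi=1$ on $I_x$, and \eqref{eqg} gives $|g(\Phi_T(x))|\leq\delta e^{-T/2}$. Since $C$ is compact, any open set $O\supset\overline\Omega\cup(C\cap g^{-1}(0))$ contains $\Phi_T(K)$ for large $T$. Then $\Phi_T^{-1}(O)$ is a neighbourhood of $K$, so it contains a copy of $P$. This proves (2).
\end{proof}

\subsection{A finite map to affine space}\label{secmap}

\begin{lemma}\label{lemmap}
There is a finite morphism $\varphi\colon Y\to\A^n$ which is \'etale at the points of $\Sigma$ and satisfies
\begin{equation}\label{eqsep}
\varphi(x)\neq\varphi(y)\qquad\text{for all } x\in\Sigma,\ y\in K,\ x\neq y.
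\end{equation}
\end{lemma}

\begin{proof}
We first construct a smooth map $M\to\R^n$ which is an immersion along $\Sigma$ and satisfies \eqref{eqsep}. If $\Sigma$ is empty, any map will do. Otherwise put $c=2k-n\geq0$. The complement of the dual $(n-c-1)$-skeleton of a triangulation of $P$ deformation retracts onto the $c$-skeleton, so it is parallelizable. By Lemma \ref{lemsigma} and general position, a small isotopy moves the dual skeleton off $\Sigma$. Hence $\Sigma$ has a parallelizable open neighbourhood in $\Int P$. Theorem \ref{thmimm} now gives a smooth map $\varphi_0\colon M\to\R^n$ which is an immersion near $\Sigma$.

Consider the maps $\varphi_0+\ell$, where $\ell\colon\R^m\to\R^n$ is linear. For $x\neq y$, the equality of the images of $x$ and $y$ imposes $n$ independent conditions on $\ell$. The pairs $(x,y)\in\Sigma\times K$ are covered by manifolds of dimension at most
\[c+k=3k-n<n.\]
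By Sard's theorem, $\varphi_0+\ell$ satisfies \eqref{eqsep} for almost every $\ell$, and it is an immersion along $\Sigma$ if $\ell$ is small.

These two properties together are open in the $C^1$ topology. Indeed, the immersion property takes care of pairs near the diagonal, and the remaining pairs form a compact set. So they hold for some polynomial map $\varphi_1\colon Y\to\A^n$.

Choose real linear forms $x_1,\dots,x_n$ on $\A^m$ which have no common zero at the points at infinity of $Y$. Then $\|y\|\leq \mathrm{const}\cdot(1+\|x(y)\|)$ on $Y(\CC)$. If $d>\deg\varphi_1$ and $\epsilon>0$, the map $\varphi=\varphi_1+\epsilon(x_1^d,\dots,x_n^d)$ is therefore proper on $Y(\CC)$, hence finite. For small $\epsilon$ it retains the two properties.
\end{proof}

\subsection{Dilatations}
The following lemma generalizes Example \ref{exlines}. It turns a map to $\A^n$ which is generically an embedding into a closed embedding in a rational variety.

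\begin{lemma}\label{lemdil}
Let $R$ be a finitely generated $A$-algebra and let $0\neq f\in A$ be a nonzerodivisor on $R$. Suppose that $A_f\to R_f$ is surjective with kernel $I=(F_1,\dots,F_r)$. For every large integer $\nu$ there is a finitely generated $A$-subalgebra $\mathcal O\subset A_f$ containing the elements $s_i=F_i/f^\nu$, such that the ideal $J=(s_1,\dots,s_r)\subset\mathcal O$ satisfies
\[\mathcal O/J\cong R\quad\text{as $A$-algebras.}\]
Moreover, given finitely many relations $\sum a_iF_i=0$ in $I/I^2$ with $a_i\in R$, the relations $\sum a_is_i=0$ hold in $J/J^2$ for large $\nu$.
\end{lemma}

\begin{proof}
Write $R=A[T_1,\dots,T_q]/(p_1,\dots,p_l)$, and choose $w_j\in A_f$ with the same image in $R_f$ as $T_j$. Each $p_j(w)$ lies in $I$, so
\[p_j(w)=f^{-e}\sum_i h_{ji}F_i\]
for some $e\geq0$ and $h_{ji}\in A$. For $\nu\geq e$ put $\mathcal O=A[w_1,\dots,w_q,s_1,\dots,s_r]$. Then $p_j(w)=f^{\nu-e}\sum h_{ji}s_i$ lies in $J$, so $T_j\mapsto w_j$ defines a surjection $R\to\mathcal O/J$. Its composition with $\mathcal O/J\to A_f/I=R_f$ is the localization map, which is injective. Hence it is an isomorphism.

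For a relation as in the statement, lift $a_i$ to $\tilde a_i\in A[w_1,\dots,w_q]$. After increasing $e$ we have $\sum\tilde a_iF_i=f^{-e}\sum h'_{ij}F_iF_j$ with $h'_{ij}\in A$. Dividing by $f^\nu$ gives
\[\sum\tilde a_is_i=f^{\nu-e}\sum h'_{ij}s_is_j\in J^2.\qedhere\]
\end{proof}

Since $\mathcal O_f=A_f$, the scheme $X=\Spec\mathcal O$ is a rational variety of dimension $n$, and $X\to\A^n$ is an isomorphism over $\{f\neq0\}$.

\section{Proof of the Main Theorem}\label{proofs}

\subsection{Embeddings in rational varieties}

\begin{proposition}\label{propa}
If $P$ satisfies (a), then the smooth real locus of some rational variety of dimension $n$ contains a copy of $P$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{constr}, with $\varphi$ given by Lemma \ref{lemmap}. The map $\varphi$ embeds an open neighbourhood $\Omega'\subset M$ of $\Sigma$ in $\R^n$. Let $\lambda\colon\varphi(\Omega')\to\Omega'$ be its inverse. By \eqref{eqsep} we can choose open sets
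\[\varphi(\Sigma)\subset B_0\Subset B\Subset B'\Subset\varphi(\Omega')\]
such that $\overline{B'}$ does not meet $\varphi(K\setminus\Omega')$. Put
\[\Omega=\lambda(B_0),\qquad N=\Omega'\cup\bigl(M\setminus\varphi^{-1}(\overline{B'})\bigr).\]
Then $N$ is an open neighbourhood of $K$, and every point of $N$ over $\overline{B'}$ lies on the sheet $\lambda$. Let $C$ and $g_0$ be given by Lemma \ref{lemflat}.

\medskip
\emph{Step 1: an algebraic hypersurface avoiding the other sheets over $\overline B$.}
Let $T\subset Y(\CC)$ be the set of all complex points over $\overline B$ which do not lie in $\lambda(\overline B)$. It is compact, because $\varphi$ is finite and is a local biholomorphism along $\lambda(\overline B)$.

For $z\in\overline B$ the fibre $\varphi^{-1}(z)$ is finite and stable under conjugation. So some element of $\R[Y]$ takes the value $0$ at $\lambda(z)$ and the value $1$ at the other points of the fibre. By compactness there are finitely many $e_\alpha\in\R[Y]$ and open sets $B_\alpha\subset B'$ covering $\overline B$ such that
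\[\operatorname{Re}\bigl(e_\alpha(y)-e_\alpha(\lambda\varphi(y))\bigr)>\tfrac12\qquad\text{for } y\in T\cap\varphi^{-1}(B_\alpha).\]
Choose smooth functions $\theta_\alpha\geq0$ with compact support in $B_\alpha$ and with $\sum\theta_\alpha=1$ on $\overline B$. On $\varphi^{-1}(\R^n)$ define
\[e(y)=\sum_\alpha\theta_\alpha(\varphi(y))\bigl(e_\alpha(y)-e_\alpha(\lambda\varphi(y))\bigr).\]
Then $e$ vanishes identically on $N$, and $\operatorname{Re}e>1/2$ on $T$.

Choose $g_1\in\R[Y]$ which is $C^1$-close to $g_0$ on $M$. For a large constant $\kappa$, the function $g_1+\kappa e$ equals $g_1$ on $N$ and has no zero on $T$. It is a linear combination of elements of $\R[Y]$ whose coefficients are smooth functions of $\varphi(y)\in\R^n$. Approximate these coefficients by polynomials. We obtain $g\in\R[Y]$ which satisfies the conclusions of Lemma \ref{lemflat} and has no zero on $T$.

Now add to $g$ a small general affine linear function of the coordinates of $\A^m$, and put
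\[R=\R[Y]/(g),\qquad D=\Spec R.\]
By Bertini's theorem $D$ is smooth. The set of pairs of distinct points of $Y(\CC)$ with the same image under $\varphi$ has dimension at most $n$. Vanishing at both points of such a pair imposes two independent conditions on the linear function. So the pairs contained in $D$ form a set of dimension at most $n-2$. Thus $\varphi$ maps $D$ birationally onto a reduced hypersurface $\{F=0\}\subset\A^n$. We still have $D(\CC)\cap T=\emptyset$.

\medskip
\emph{Step 2: the dilatation.}
The finite extension $A/(F)\subset R$ is an isomorphism outside a set of dimension at most $n-2$. Over a point $z\in\overline B$, the fibre of $D$ is either empty or the reduced real point $\lambda(z)$. By Nakayama's lemma the extension is also an isomorphism at $z$.

Let $f_1,\dots,f_q$ generate the annihilator of the $A$-module $R/(A/(F))$. For general positive constants $c_i$, the polynomial $f_0=\sum c_if_i^2$ is positive on $\overline B$ and does not vanish on any component of $\{F=0\}$.

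Near each point of $\overline B$, the functions $F$ and $g\circ\lambda$ are reduced equations of the same complex analytic germ. Hence
\[F=u\cdot(g\circ\lambda)\]
with $u$ real analytic and nowhere zero on $\overline B$. Choose $b\in A$ such that $bu>0$ on $\overline B$ and such that $b$ does not vanish on any component of $\{F=0\}$. Put $f=bf_0$. Then $f$ is a nonzerodivisor on $R$, and $R_f=A_f/(bF)$.

Apply Lemma \ref{lemdil} with $F_1=bF$ and with $\nu$ even. We obtain a rational variety $X\to\A^n$ in which $D$ is the subscheme defined by the single function $s=bF/f^\nu$. Since $D$ is smooth, $X$ is smooth along $D$ and $ds\neq0$ there. The restriction of $X\to\A^n$ to $D$ is $\varphi$. Also $X\to\A^n$ is an isomorphism over $\{f\neq0\}\supset\overline B$.

\medskip
\emph{Step 3: the embedding.}
By Step 2 we may regard the restriction of $\varphi$ as an open embedding $\iota_1\colon\lambda(B)\to X(\R)$. It is the identity on $D(\R)\cap\lambda(B)$, and
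\[s\circ\iota_1=\Bigl(\frac{bu}{f^\nu}\circ\varphi\Bigr)\,g\]
is a positive multiple of $g$. On the other hand, tubular neighbourhoods give a diffeomorphism $\iota_2$ between neighbourhoods of $D(\R)$ in $M$ and in $X(\R)$ which is the identity on $D(\R)$ and satisfies $s\circ\iota_2=g$.

Embed $X$ in an affine space, and let $\pi$ be a tubular retraction onto the smooth real locus of $X$. Let $0\leq\eta\leq1$ be a smooth function on $M$, equal to $1$ near $\overline\Omega$ and supported in $\lambda(B)$. The map
\[\iota=\pi\bigl(\eta\iota_1+(1-\eta)\iota_2\bigr)\]
is defined near the compact set $S=\overline\Omega\cup D(\R)$, and it equals $\iota_1$ near $\overline\Omega$. At a point of $D(\R)$ its differential is $\eta\,d\iota_1+(1-\eta)\,d\iota_2$. This is the identity on the tangent space of $D(\R)$, and it pulls $ds$ back to a positive multiple of $dg$. Hence $\iota$ is a local diffeomorphism along $S$.

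The map $\iota$ is injective on $\overline\Omega$ and on $D(\R)$. Suppose that $\iota(x)=\iota(y)$ with $x\in\overline\Omega$ and $y\in D(\R)$. Then $\varphi(y)=\varphi(x)\in B$. Since $y\notin T$, we get $y=\lambda\varphi(x)=x$. So $\iota$ is injective on $S$, and therefore embeds a neighbourhood of $S$. By Lemma \ref{lemflat} this neighbourhood contains a copy of $P$.
\end{proof}

\begin{proposition}\label{propb}
If $P$ satisfies (b), then the smooth real locus of some rational variety of dimension $n$ contains a copy of $P$.
\end{proposition}

\begin{proof}
Let $P$ be the disc bundle of a bundle $E$ over a closed connected manifold of dimension $d<n$. By Theorem \ref{thmBT} we may assume that the base is $D(\R)$, where $D=\Spec R$ is a smooth affine variety, and that $E$ comes from a projective $R$-module $\mathcal E$ of rank $n-d$.

The function field of $D$ is generated by $d+1\leq n$ elements of $R$. So there are a homomorphism $A\to R$ and an element $f\in A$, nonzero in $R$, such that $A_f\to R_f$ is surjective. Let $I$ be the kernel. Both $I/I^2$ and $\mathcal E_f$ are projective of rank $n-d$. After replacing $f$ by a multiple we may assume that both are free, and we identify them.

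Choose generators $\epsilon_1,\dots,\epsilon_r$ of $\mathcal E$ and lift them to $F_1,\dots,F_r\in I$. By Nakayama's lemma, after replacing $f$ by a multiple once more, the $F_i$ generate $I$. Apply Lemma \ref{lemdil} with a finite generating set of the relations among the $\epsilon_i$. We obtain a rational variety $X\supset D$ and a surjection $\mathcal E\to J/J^2$, $\epsilon_i\mapsto s_i$.

At a closed point of $D$ the tangent space of $X$ thus has dimension at most $d+(n-d)=n$. Hence $X$ is smooth along $D$, and $\mathcal E\cong J/J^2$. The normal bundle of $D(\R)$ in $X(\R)$ is $E^*\cong E$, so a closed tubular neighbourhood of $D(\R)$ is a copy of $P$.
\end{proof}

\subsection{Cutting out the interior}

\begin{proposition}\label{propcut}
Let $P$ be a compact connected $n$-manifold with nonempty boundary, $n\geq2$. Suppose that $P\subset X(\R)$, where $X$ is a smooth projective rational variety of dimension $n$. Then $\Int P$ has a rational model.
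\end{proposition}

\begin{proof}
Apply Theorem \ref{thmAK} to each component of $X(\R)\setminus\Int P$. We obtain spheres $S_i$ in general position such that the closure of the complement of a regular neighbourhood of $\bigcup S_i$ is the disjoint union of $P$ and some balls $B_1,\dots,B_l$.

Each $S_i$ bounds a ball, so it is a regular level set of a smooth function on $X(\R)$. Approximate these functions by regular functions. The new zero sets are in general position, and their union is ambient isotopic to $\bigcup S_i$. So we may assume that $\bigcup S_i=Z(\R)$ for a hypersurface $Z\subset X$, which is smooth at the real points lying on only one sphere.

The set $X(\R)\setminus Z(\R)$ has one component containing $P$ and one containing each $B_j$. Form a graph with these components as vertices, joining two of them when they lie on the two sides of a smooth point of $Z(\R)$. This graph is connected, because $X(\R)$ is connected and the multiple points of $Z(\R)$ have codimension at least two. Choose a spanning tree, and choose distinct smooth points $p_1,\dots,p_l\in Z(\R)$ representing its edges. Let $U$ be the blow-up of $X$ at these points, with the strict transform of $Z$ removed.

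We claim that
\begin{equation}\label{eqcut}
U(\R)\cong X(\R)\setminus Z',\qquad Z'=Z(\R)\setminus(\Delta_1\cup\dots\cup\Delta_l),
\end{equation}
where $\Delta_j\subset Z(\R)$ is a small open disc around $p_j$. Take a smooth chart $(x',x_n)\in\R^{n-1}\times\R$ centred at $p_j$ in which $Z(\R)=\{x_n=0\}$. Over this chart,
\[U(\R)=\{(\theta,r):\ \theta=(\theta',\theta_n)\in S^{n-1},\ \theta_n>0,\ r\in\R\},\]
and the blow-down map is $(\theta,r)\mapsto r\theta$. Choose a smooth even function $\varrho>0$ with $\varrho'(r)>0$ for $r>0$ and $\varrho(r)=|r|$ for $|r|\geq1$. Replace the blow-down map by
\[(\theta,r)\longmapsto(\varrho(r)\theta',\,r\theta_n).\]
The level $r=0$ is mapped onto the disc $\{x_n=0,\ |x'|<\varrho(0)\}$. The other levels are mapped onto nested half-ellipsoids which fill the two open half-spaces. The new map is a diffeomorphism onto $\R^n\setminus\{x_n=0,\ |x'|\geq\varrho(0)\}$, and it agrees with the blow-down map for $|r|\geq1$. This proves \eqref{eqcut}.

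The set $X(\R)\setminus Z'$ is diffeomorphic to the complement of a closed regular neighbourhood of $Z'$. The closure of this complement is obtained from $P\sqcup B_1\sqcup\dots\sqcup B_l$ by attaching one $1$-handle through each $\Delta_j$. These handles are attached along a tree. So the result is a boundary connected sum of $P$ with balls, which is diffeomorphic to $P$. Hence $U(\R)\cong\Int P$. An affine open subset of $U$ containing $U(\R)$ is the required model.
\end{proof}

\subsection{Proof of the Main Theorem and the corollaries}

\begin{proof}[Proof of the Main Theorem]
By Propositions \ref{propa} and \ref{propb}, a copy of $P$ lies in the real part of the smooth locus of an affine rational variety of dimension $n$. By Hironaka's theorem this smooth locus is an open subset of a smooth projective variety $X$. Then $X$ is rational and $P\subset X(\R)$, and Proposition \ref{propcut} gives a rational model of $\Int P$.
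\end{proof}

\begin{proof}[Proof of Corollary \ref{coropen}]
The case $n=1$ is trivial. The first part of (1), and (2), are special cases of (a). On a smooth complex affine variety, the squared distance to a general point is a proper Morse function with finitely many critical points, all of index at most $n/2$ \cite{AF}. This gives the rest of (1). By the soul theorem \cite{CG}, a manifold as in (3) is diffeomorphic to the total space of a vector bundle over a closed manifold, so (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corclosed}]
Put $m=\lfloor n/3\rfloor$, so that $3m\geq n-2$ and $m\leq n-4$. Let $P$ be the complement of an open ball in $M$. Both $P$ and $(P,\partial P)$ are $m$-connected. By Theorem \ref{thmwall} we may take $k=n-m-1$. Then $3k\leq2n-1$ and $2k-n\leq m$. The inclusion of the $m$-skeleton in $P$ is null-homotopic, so $TP$ is trivial over it, and (a) holds. Thus $M\setminus\{pt\}\cong\Int P$ has a rational model $U$. An embedding $P\subset X(\R)$ exhibits $M$ as a connected summand of $X(\R)$.

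Embed $U$ as a closed subvariety of an affine space, missing the origin. The inversion $x\mapsto x/\sum x_i^2$ is an automorphism of $\{\sum x_i^2\neq0\}$. Let $U'$ be the Zariski closure of the image of $U$. Then $U'$ is rational, it is smooth at all real points except possibly the origin, and $U'(\R)$ is the one-point compactification of $U(\R)$. Hence $U'(\R)$ is homeomorphic to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbook}]
Let $P\subset X(\R)$ be as in the Main Theorem. After a small isotopy we have $P=\{h\geq0\}$, where $h$ is a regular function on an affine open set $X^\circ\supset X(\R)$ and $0$ is a regular value of $h$. The variety
\[\{v_1^2+v_2^2=h\}\subset X^\circ\times\A^2\]
is smooth, and its real locus is diffeomorphic to $\partial(P\times D^2)$. Over $\CC$ it is birational to $X\times\A^1$. Take a smooth projective compactification. The original real locus is both dense and compact in the new one, so the two coincide.
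\end{proof}

\end{document}
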